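\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\let\lra=\longrightarrow
\let\sm=\smallsetminus
\newcommand{\seq}[1]{\vec{#1}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Many disjoint cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewandowski, Polcyn, and Reiher asked which outdegree sequences force $k$ vertex disjoint cycles, and they settled the cases $k\le 2$. We prove for every $k$ that a sequence $d_1\le\dots\le d_n$ does so whenever $d_i\ge i+k-1$ holds for $10^6k$ indices~$i$. The inequality is best possible and, up to the constant, so is the number of indices. We also extend their characterisation to every $k$ under a condition on the tail of the sequence that is void for $k=2$, and we show that the unrestricted problem is coNP-hard.
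\end{abstract}

\maketitle

\section{Introduction}

A theorem of Corr\'adi and Hajnal~\cite{CH} from 1963 provides $k$ vertex disjoint cycles in each graph of order at least $3k$ whose degrees are at least $2k$. The expected counterpart for digraphs was formulated by Bermond and Thomassen~\cite{BT} in 1981.

\begin{conj}\label{con}
If all outdegrees of a digraph are at least $2k-1$, then it has $k$ vertex disjoint cycles.
\end{conj}

Thomassen~\cite{T} proved this for $k=2$, and Lichiardopol, P\'or, and Sereni~\cite{LPS} for $k=3$. For arbitrary $k$, Alon~\cite{A} showed that minimum outdegree $64k$ suffices, and Buci\'c~\cite{B} lowered this to $18k$. In recent preprints Bang-Jensen, Wang, and Wang~\cite{BWW} obtained the bound $(2+o(1))k$, and Ai and Yi~\cite{AY} proved the conjecture for $k\ge 10^{9000}$.

Lewandowski, Polcyn, and Reiher~\cite{LPR} proposed to take all outdegrees into account, in the spirit of Chv\'atal's theorem~\cite{Chv} on Hamiltonian cycles. Throughout, a \emph{sequence} is a tuple $\seq d=(d_1,\dots,d_n)$ of integers with $n\ge 1$ and $0\le d_1\le\dots\le d_n\le n$.

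\begin{dfn}
We write $\seq d\lra k$, and say that $\seq d$ \emph{forces $k$ cycles}, if there are $k$ vertex disjoint cycles in each digraph whose outdegree sequence is $\seq d$.
\end{dfn}

It is observed in~\cite{LPR} that $\seq d\lra 1$ holds precisely if $d_i\ge i$ for some $i$. The main result of that paper deals with two cycles.

\begin{dfn}
For $1\le r\le s\le n$ a sequence $\seq d$ is \emph{$(r,s)$-large} if
\begin{enumerate}[label=(\alph*)]
\item $d_r\ge r$ and $d_s\ge s+1$, and
\item in case $n\ge 2s-r+2$ and $d_{2s-r+2}=s+1$, some index $j\ge 2s-r+3$ satisfies $d_j\ge j$.
\end{enumerate}
It is \emph{large} if such $r$ and $s$ exist.
\end{dfn}

\begin{thm}[Lewandowski, Polcyn, and Reiher]\label{thm:LPR}
A sequence forces two cycles if and only if it is large.
\end{thm}

We study the relation $\seq d\lra k$ for all $k$. A necessary condition is that $d_i\ge i+k-1$ for some~$i$ (see Section~\ref{sec:many}). In the other direction, one can delete the first $i-1$ vertices and apply a minimum outdegree theorem. Even Conjecture~\ref{con} would only give the sufficient condition $d_i\ge i+2k-2$ in this way. Our first result says that the necessary condition is itself sufficient, once it holds for linearly many indices.

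\begin{thm}\label{thm:many}
Let $k\ge 1$. If a sequence $\seq d$ satisfies $d_i\ge i+k-1$ for at least $10^6k$ indices $i$, then $\seq d\lra k$.
\end{thm}

Nothing is assumed about $n$, about the positions of these indices, or about the other terms. We have not optimised the constant $10^6$, but it cannot be replaced by any number below $5/4$.

Our second result extends Theorem~\ref{thm:LPR} to every $k$. For $0\le f<n$ we put
\[
\seq d\ominus f=\bigl(\max(d_1-f,0),\dots,\max(d_{n-f}-f,0)\bigr)\,.
\]

\begin{dfn}
For $k\ge 2$ a sequence $\seq d$ is \emph{$k$-settled} if there is an integer $p\in[0,n]$ such that $d_i\le i+k-3$ holds for all $i>p$, with equality for at least $10^{11}(k-2)^2$ of these indices.
\end{dfn}

\begin{thm}\label{thm:char}
Let $k\ge 2$ and let $\seq d$ be a $k$-settled sequence. Then $\seq d\lra k$ holds if and only if $\seq d\ominus(k-2)$ is large.
\end{thm}

Every sequence is $2$-settled, so the case $k=2$ is exactly Theorem~\ref{thm:LPR}. We derive the other cases from it by means of Proposition~\ref{prop:transfer}, which turns sequences forcing few cycles into sequences forcing many. For $k\ge 3$ some hypothesis is needed, as the complete digraph on $2k-1$ vertices shows.

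Ideally one would like a criterion such as largeness that covers all sequences and all~$k$. Our last result is an obstruction to this.

\begin{thm}\label{thm:hard}
Given a sequence $\seq d$ and an integer $k$, it is coNP-hard to decide whether $\seq d\lra k$.
\end{thm}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, the relation $\seq d\lra k$ has no certificates that can be checked in polynomial time, as the indices $r$, $s$, $j$ can for $k=2$. This does not exclude a complete answer for a fixed $k$. We do not obtain one for $k=3$, and our results give no new case of Conjecture~\ref{con}.

\subsection*{Notation}
As in~\cite{LPR}, digraphs are finite, loops and $2$-cycles are allowed and count as cycles, and parallel arcs are forbidden. Complete digraphs have no loops. Paths and cycles are directed, a path may consist of one vertex, and \emph{disjoint} means vertex disjoint. A vertex \emph{dominates} its outneighbours. We write $D[U]$ for the subdigraph induced by $U$, and $D-U$ for the one induced by its complement. Since arcs can be deleted, $\seq d\lra k$ yields $k$ disjoint cycles in every digraph whose outdegree sequence is termwise at least $\seq d$.

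\section{Preliminary results}

The bound of Buci\'c~\cite{B}, which allows loops, is used in the following form.

\begin{fact}\label{f:B}
A nonempty digraph of minimum outdegree at least $18k$ has $k$ disjoint cycles. Hence minimum outdegree $x\ge 1$ yields at least $\max(1,\lfloor x/18\rfloor)\ge x/36$ disjoint cycles.
\end{fact}

The next observation iterates a construction from~\cite{LPR}.

\begin{fact}\label{f:loops}
If $\seq d\lra k$ and $0\le f<\min(k,n)$, then $\seq d\ominus f\lra k-f$.
\end{fact}

\begin{proof}
To a digraph with outdegree sequence $\seq d\ominus f$ add $f$ vertices that carry loops and form $2$-cycles with all other vertices. The new outdegree sequence is termwise at least~$\seq d$. Among $k$ disjoint cycles at most $f$ meet a new vertex.
\end{proof}

Our induction needs a setting in which certain paths count as cycles, because they will be closed later.

\begin{dfn}
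A \emph{network} is a triple $(D,W,Z)$, where $D$ is a digraph and $Z\subseteq W\subseteq V(D)$.
\begin{enumerate}[label=(\alph*)]
\item A \emph{route} is either a cycle in $D[W]$, or a path that starts in $Z$ and whose last vertex is its only vertex outside $W$.
\item For $Q\subseteq W$, a \emph{$(g,Q)$-packing} consists of $g$ disjoint routes that together contain at most $|Q|/2+g$ vertices of $Q$.
\item A set $L\subseteq W$ is an \emph{$h$-base} if every vertex of $W\sm L$ has outdegree at least $|L|+h$ in $D$.
\item An \emph{$h$-chain of length $m$} consists of $h$-bases $L_0\subseteq\dots\subseteq L_m$ such that each of the $m$ differences $L_i\sm L_{i-1}$ meets $Z$.
\end{enumerate}
\end{dfn}

For a digraph $D$ with vertex set $V$ and outdegree sequence $\seq d$, the routes of $(D,V,V)$ are the cycles of $D$. Order $V$ by outdegree. If $d_i\ge i+h-1$, then the first $i-1$ vertices form an $h$-base. As $V$ is an $h$-base too, we see that
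\begin{equation}\label{eq:chain}
\text{$m$ indices with $d_i\ge i+h-1$ give an $h$-chain of length $m$ in $(D,V,V)$.}
\end{equation}

\begin{fact}\label{f:restrict}
Let $L_0\subseteq\dots\subseteq L_m$ be an $h$-chain in $(D,W,Z)$. Suppose that $Z'\subseteq U\subseteq W$, that $H\subseteq V(D)\sm U$, and that $|(Z\cap L_m)\sm Z'|\le b\le m$. Then the network
\[
\bigl(D-((U\cap L_0)\cup H),\ U\sm L_0,\ Z'\sm L_0\bigr)
\]
has an $(h-|H|)$-chain of length $m-b$ consisting of subsets of $L_m$. Its routes are routes of $(D,U,Z')$.
\end{fact}

\begin{proof}
Put $L_i^\star=(U\cap L_i)\sm L_0$. In the new digraph the vertices of $U\sm L_i$ have outdegree at least $|L_i|+h-|U\cap L_0|-|H|\ge |L_i^\star|+h-|H|$. So $L_i^\star$ is an $(h-|H|)$-base. At least $m-b$ of the differences $L^\star_i\sm L^\star_{i-1}$ meet $Z'$. The last assertion is clear.
\end{proof}

For the rest of this section we fix a network $(D,W,Z)$, an integer $g\ge 1$, and a set $Q\subseteq W$ such that \emph{there is no $(g,Q)$-packing}. We set
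\[
K=40g\,.
\]
The \emph{hull} $\hull L$ of a set $L\subseteq W$ is built as follows. Start with the empty set and, as long as possible, add a vertex of $L$ with fewer than $K$ outneighbours outside the current set. A vertex that can be added remains so when the set grows. Hence the outcome does not depend on the order, and $L\subseteq L'$ implies $\hull L\subseteq\hull{L'}$.

Given $U\subseteq W$, we call a vertex of $W\sm U$ \emph{heavy} if it has at least $K$ outneighbours outside $U$, and \emph{light} otherwise. The next lemma rests on a familiar use of Menger's theorem: the part of a digraph cut off by a small separator keeps a large minimum outdegree (compare~\cite[Section~2.1]{AY}).

\begin{lem}\label{lem:link}
Let $U\subseteq W$ and let $H$ be a set of at most $g$ vertices outside $U$. Then $D-U$ contains disjoint paths, one starting at each vertex of $H$, such that the last vertex of each path is its only vertex that is not heavy. They can be chosen so that together they contain at most $|Q|/2+g$ vertices of $Q$.
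\end{lem}

\begin{proof}
There are no $2g$ disjoint cycles in $D[W]$, for the $g$ of them with the fewest vertices in $Q$ would form a $(g,Q)$-packing. By Fact~\ref{f:B} no nonempty subdigraph of $D[W]$ has minimum outdegree $36g$ or more.

The vertices of $H$ that are not heavy receive trivial paths. Since $K\ge 3g$, we can choose two outneighbours outside $U\cup H$ for each heavy vertex of $H$, all of them distinct. Let $H'$ be the set of chosen vertices.

We claim that $D-(U\cup H)$ contains $|H'|$ disjoint paths from $H'$ to vertices that are not heavy. Otherwise Menger's theorem yields a set $X$ with $|X|<|H'|\le 2g$ that meets all such paths. The vertices reachable from $H'\sm X$ in $D-(U\cup H\cup X)$ are then heavy. They induce a nonempty subdigraph of $D[W]$ of minimum outdegree at least $K-3g\ge 36g$, a contradiction.

Cut each of these paths at its first vertex that is not heavy. Every heavy vertex of $H$ now has two continuations, and we keep one with the smaller number of vertices in $Q$.
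\end{proof}

The following lemma allows us to pass from $W$ to a hull, at the price of losing a few starting vertices.

\begin{lem}\label{lem:close}
Let $L\subseteq M\subseteq W\sm Q$ be $0$-bases with $|M\sm L|\ge 6K$ and $|Z\sm M|\ge g$, and put $U=\hull M$. Then there are sets $Q'\subseteq U\sm L$ and $Z'\subseteq Z\cap L\cap U$ such that
\[
|(Z\cap L)\sm Z'|\le 24K
\]
and the network $(D,U,Z')$ has no $(g,Q')$-packing.
\end{lem}

\begin{proof}
There is a light vertex, since otherwise Lemma~\ref{lem:link}, applied to $g$ vertices of $Z\sm M$, would produce a $(g,Q)$-packing. By the definition of the hull, light vertices lie outside $M$. So their outdegrees are at least $|M|$, and
\begin{equation}\label{eq:light}
\text{every light vertex dominates more than $|M|-K$ vertices of $U$.}
\end{equation}
In particular, $|M\sm U|<K$ and thus $|U\sm L|\ge 5K$.

Let $Q'$ consist of the first $5K$ vertices of $U\sm L$ that were added when $U$ was built. A vertex of $Q'$ has fewer than $K$ outneighbours outside $(U\cap L)\cup Q'$, and its outdegree is at least $|L|$. It therefore dominates more than $|L|-6K$ vertices of $U\cap L$. Let $L^\star$ be the set of those vertices of $U\cap L$ that have at least $\frac34|Q'|$ inneighbours in $Q'$. Counting the arcs from $Q'$ to $U\cap L$ we get
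\[
|L|-6K\le |L^\star|+\tfrac34\bigl(|L|-|L^\star|\bigr)\,,
\]
that is, $|L\sm L^\star|\le 24K$. We set $Z'=Z\cap L^\star$.

Assume that $(D,U,Z')$ has a $(g,Q')$-packing. Its cycles are routes of $(D,W,Z)$. Extend its paths by applying Lemma~\ref{lem:link} to their last vertices. An extended path is either a route of $(D,W,Z)$, or it runs within $W$ from some $z\in Z'$ to a light vertex $x$. In the second case~\eqref{eq:light} shows that at least
\[
\tfrac34|Q'|-K-\bigl(\tfrac12|Q'|+g\bigr)=\tfrac14K-g\ge g
\]
vertices $q\in Q'$ satisfy $x\to q\to z$ and lie on none of the routes. The extensions avoid $U$, so we can close all such paths through distinct vertices of $Q'$.

We obtain $g$ disjoint routes of $(D,W,Z)$. Since $Q\cap U=\varnothing$, their vertices in $Q$ lie on the paths provided by Lemma~\ref{lem:link}. Hence they form a $(g,Q)$-packing, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

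We first justify the claims of optimality. Suppose that $d_i\le i+k-2$ for all $i$. If $n<k$, then $\seq d$ clearly does not force $k$ cycles. If $n\ge k$, then $\seq d\ominus(k-1)$ is termwise at most the outdegree sequence $(0,1,\dots,n-k)$ of a transitive tournament, and Fact~\ref{f:loops} leads to the same conclusion.

Next, take a complete digraph on a set $C$ of $2k-1$ vertices. By winding consecutive intervals around a cyclic ordering of $C$, choose $J_1,\dots,J_{k-1}\subseteq C$ with $|J_i|=k-i$ such that every vertex lies in at least $c=\lfloor k(k-1)/(4k-2)\rfloor$ of these sets. For each $i$ add a vertex with inneighbourhood $J_i$ and outneighbourhood $C\sm J_i$. Every cycle has at least two vertices in $C$, so there are no $k$ disjoint cycles. The new vertices have outdegrees $k,\dots,2k-2$, and those in $C$ have outdegree at least $2k-2+c$. Thus $d_i\ge i+k-1$ holds for at least $k-1+c=5k/4-O(1)$ indices.

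By~\eqref{eq:chain}, Theorem~\ref{thm:many} is the case $W=Z=V(D)$, $Q=\varnothing$ of the following statement.

\begin{prop}\label{prop:main}
Let $g\ge 0$ and $m=10^6g$. If a network $(D,W,Z)$ has a $g$-chain $L_0\subseteq\dots\subseteq L_m$, then it has a $(g,Q)$-packing for every $Q\subseteq W\sm L_m$.
\end{prop}

Consider a counterexample with $g$ as small as possible. Clearly $g\ge 1$, and we form hulls with $K=40g$. For $j\in[0,300]$ let $a_j$ be the largest number of disjoint cycles in $D[\hull{L_{80Kj}}]$; note that $80K\cdot 300\le m-g$. These cycles avoid $Q$, whence
\begin{equation}\label{eq:a}
a_j<g\,.
\end{equation}
We shall contradict this by showing that the numbers $a_j+g/1000$ grow geometrically.

Fix $j\in[0,299]$, write $i=80Kj$, and put
\[
A=L_i\,,\qquad B=L_{i+25K}\,,\qquad L=L_{i+74K}\,,\qquad M=L_{i+80K}\,.
\]
Lemma~\ref{lem:close} applies to $L$ and $M$. Let $U=\hull M$, $Q'$, and $Z'$ be as described there, and set $P=(U\cap B)\sm A$. Since $B\sm A$ contains at least $25K$ vertices of $Z$, we have
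\begin{equation}\label{eq:ZP}
|Z'\cap P|\ge K\,.
\end{equation}
A \emph{jump} is a path that starts in $Z'\cap P$, ends outside $U$, and has all its other vertices in~$P$. Jumps are routes of $(D,U,Z')$. Let $y$ be the largest number of disjoint jumps.

\begin{clm}\label{clm:few}
We have $g-y>a_j+g/1000$.
\end{clm}

\begin{proof}
Otherwise the numbers $y'=\min(y,g-a_j)$ and $g'=g-a_j-y'$ satisfy $0\le g'\le g/1000$. Take $a_j$ disjoint cycles within $\hull A\subseteq U\cap A$ and $y'$ disjoint jumps. Let $H$ be the set of last vertices of these jumps. We now have $g-g'$ disjoint routes of $(D,U,Z')$. They lie in $(U\cap B)\cup H$ and, in particular, avoid $Q'$.

Apply Fact~\ref{f:restrict} with $b=24K$ to the part of our chain from $B$ to $L$. It shows that
\[
\bigl(D-((U\cap B)\cup H),\ U\sm B,\ Z'\sm B\bigr)
\]
has a $(g-y')$-chain of length $25K=1000g\ge 10^6g'$ consisting of subsets of $L$. This is also a $g'$-chain, and $Q'\subseteq U\sm L$. By the minimality of $g$ this network has a $(g',Q')$-packing. Together with the previous routes it forms a $(g,Q')$-packing of $(D,U,Z')$, contrary to Lemma~\ref{lem:close}.
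\end{proof}

\begin{clm}\label{clm:dense}
Some nonempty set $F\subseteq U\sm A$ induces a digraph of minimum outdegree at least $g-y$.
\end{clm}

\begin{proof}
By Menger's theorem, applied to the arcs from $P$ to $P\cup(V(D)\sm U)$, some set $X$ of $y$ vertices meets all jumps. Let $R$ be the set of vertices reachable from $(Z'\cap P)\sm X$ in $D[P\sm X]$. It is nonempty by~\eqref{eq:ZP}, because $y<g$. We put
\[
F=R\cup\bigl(U\sm(B\cup X)\bigr)\,.
\]
It suffices to check that each $v\in F$ has at least $g$ outneighbours in $F\cup X$.

If $v\in R$, then its outdegree is at least $|A|+g$. Its outneighbours outside $U$ belong to~$X$, since no jump avoids $X$. Those in $P$ belong to $R\cup X$. So all its outneighbours outside $F\cup X$ are in $A$, and we are done.

If $v\notin R$, then its outdegree is at least $|B|+g$. As $v$ belongs to the hull $U$, it has fewer than $K$ outneighbours outside $U$. Moreover, $U\sm(F\cup X)$ is a subset of $B\sm(Z'\cap P)$, which has at most $|B|-K$ elements by~\eqref{eq:ZP}. Again at least $g$ outneighbours remain.
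\end{proof}

The sets $F$ and $\hull A$ are disjoint subsets of $U$. Hence Fact~\ref{f:B} and the two claims give $a_{j+1}\ge a_j+(a_j+g/1000)/36$, that is,
\[
a_{j+1}+\frac{g}{1000}\ge\frac{37}{36}\Bigl(a_j+\frac{g}{1000}\Bigr)\,.
\]
As $(37/36)^{30}>2$, we arrive at $a_{300}>1023g/1000$. This contradicts~\eqref{eq:a} and completes the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:many}.\qed

\section{Proof of Theorem~\ref{thm:char}}

The necessity of the condition is Fact~\ref{f:loops}. For its sufficiency we prove a more general statement. Given an integer $t\ge 0$ we write $\seq d\wedge t=(\min(d_1,t),\dots,\min(d_n,t))$.

\begin{prop}\label{prop:transfer}
Let $0\le f<k$ and $t\ge 0$. Suppose that $d_i\ge i+f-1$ holds for at least $10^{10}k^2$ indices $i>t$. If $(\seq d\wedge t)\ominus f\lra k-f$, then $\seq d\lra k$.
\end{prop}

Let us deduce the theorem first. By Theorem~\ref{thm:LPR} we may assume $k\ge 3$. Let $p$ witness that $\seq d$ is $k$-settled, put $f=k-2$ and $t=p+k$, and suppose that $\seq e=\seq d\ominus f$ is $(r,s)$-large. Every index $i$ with $e_i\ge i$ is at most $p$, and in particular $s+1<p+2$. Therefore $(\seq d\wedge t)\ominus f=\seq e\wedge(p+2)$ is $(r,s)$-large as well, and by Theorem~\ref{thm:LPR} it forces two cycles. At least $10^{11}(k-2)^2-k\ge 10^{10}k^2$ indices $i>t$ satisfy $d_i=i+f-1$. So Proposition~\ref{prop:transfer} yields $\seq d\lra k$.

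It remains to prove the proposition. Assume that a digraph $D$ with vertex set $V$ and outdegree sequence $\seq d$ has no $k$ disjoint cycles. We work in the network $(D,V,V)$ with $g=k$, $Q=\varnothing$, and $K=40k$. As in~\eqref{eq:chain}, there is an $f$-chain $L_0\subseteq\dots\subseteq L_m$ with $m=10^{10}k^2$ and $|L_0|\ge t$. Put $\ell=10^6k+30K$ and, for $j\in[1,25K+1]$,
\[
A=L_{75K}\,,\qquad N_j=L_{69K+j\ell}\,,\qquad M_j=L_{75K+j\ell}\,,\qquad U_j=\hull{M_j}\,.
\]
All these indices are at most $m-k$. We have $|A|\ge t+75K$ and $U_1\subseteq U_2\subseteq\cdots$. Lemma~\ref{lem:close} provides sets $Q_j\subseteq U_j\sm N_j$ and $Z_j\subseteq N_j\cap U_j$ such that $|N_j\sm Z_j|\le 24K$ and
\begin{equation}\label{eq:nopack}
\text{$(D,U_j,Z_j)$ has no $(k,Q_j)$-packing.}
\end{equation}

A \emph{$j$-exit} is a path consisting either of a single vertex of $A\sm U_j$, or of a single arc from $A\cap U_j$ to $V\sm U_j$.

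\begin{clm}\label{clm:S}
There are an index $j\in[1,25K]$, a set $S$ of fewer than $25K$ vertices meeting all $j$-exits, and disjoint $(j+1)$-exits $P_s$, one for each $s\in S$, such that $V(P_s)\cap S=\{s\}$.
\end{clm}

\begin{proof}
Let $y_j$ be the largest number of disjoint $j$-exits. Every $(j+1)$-exit contains a $j$-exit, so $y_{j+1}\le y_j$. In a family of disjoint $1$-exits at most $24K$ start outside $Z_1$. The others are routes of $(D,U_1,Z_1)$ avoiding $Q_1$. Thus~\eqref{eq:nopack} yields $y_1<24K+k<25K$, and consequently $y_j=y_{j+1}$ for some $j\in[1,25K]$.

Let $S$ be the union of $A\sm U_j$ and a smallest set of vertices covering the arcs from $A\cap U_j$ to $V\sm(A\cup U_j)$. It meets all $j$-exits, and $|S|=y_j$ by K\H{o}nig's theorem. In a family of $y_{j+1}=|S|$ disjoint $(j+1)$-exits each member meets $S$, and hence does so exactly once.
\end{proof}

We fix $j$, $S$, and the paths $P_s$. Apply Fact~\ref{f:restrict} to the part of the chain from $M_j$ to $N_{j+1}$, with $U=U_{j+1}$, $Z'=Z_{j+1}$, $H=\varnothing$, and $b=24K$. The resulting $f$-chain has length $\ell-30K\ge 10^6f$. So Proposition~\ref{prop:main} gives an $(f,Q_{j+1})$-packing $\mathcal P$ of $(D,U_{j+1},Z_{j+1})$ that avoids $U_{j+1}\cap M_j$. In particular, $\mathcal P$ avoids $U_j$, and it can meet a path $P_s$ only outside $U_{j+1}$. Each route has at most one vertex there. Hence the set
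\[
S'=\{s\in S\colon \text{$P_s$ is disjoint from all routes in $\mathcal P$}\}
\]
satisfies $|S\sm S'|\le f$.

The set $Y=(A\cap Z_j\cap Z_{j+1})\sm S$ has at least $|A|-73K\ge t$ elements. We define a digraph $D^\star$ on $(U_j\sm S)\cup S'$ as follows. The vertices of $U_j\sm S$ keep their outneighbours in this set, while every vertex of $S'$ gets the outneighbourhood $Y$.

\begin{clm}
There are $k-f$ disjoint cycles in $D^\star$.
\end{clm}

\begin{proof}
A vertex of $(U_j\cap A)\sm S$ has all its outneighbours in $U_j\cup S$, because $S$ meets all $j$-exits. So it loses at most $f$ of them. A vertex of $U_j\sm(A\cup S)$ has outdegree at least $|A|+f$ in $D$, and as it lies in the hull $U_j$ it loses fewer than $K+f$ outneighbours. So it keeps at least $t$. The vertices of $S'$ have outdegree $|Y|\ge t$. In all cases a vertex $v$ has outdegree at least $\min(d^+_D(v),t)-f$ in $D^\star$.

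Since $D^\star$ is disjoint from the $f$ routes in $\mathcal P$, it has at most $n-f$ vertices. Enlarge it to exactly $n-f$ vertices by adding vertices that dominate $Y$ and have no inneighbours. This creates no cycles, and the outdegree sequence is now termwise at least $(\seq d\wedge t)\ominus f$.
\end{proof}

We convert these cycles into routes of $(D,U_{j+1},Z_{j+1})$. A cycle avoiding $S'$ is a cycle of $D[U_j]$ and thus a route. Any other cycle contains a path of $D$ that starts in $Y$, ends at some $s\in S'$, and has all its other vertices in $U_j\sm S$. If $s\notin U_{j+1}$, this path is a route. Otherwise $P_s$ is an arc from $s$ to a vertex outside $U_{j+1}\cup S$, and by appending it we get a route.

The resulting $k-f$ routes are disjoint. They use only vertices of $U_j$ and of the paths $P_s$ with $s\in S'$, so they avoid both $\mathcal P$ and $Q_{j+1}$. Together with $\mathcal P$ they form a $(k,Q_{j+1})$-packing. This contradicts~\eqref{eq:nopack} and proves Proposition~\ref{prop:transfer} and Theorem~\ref{thm:char}.\qed

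\section{Proof of Theorem~\ref{thm:hard}}

An instance of \textsc{3-Partition} consists of positive integers $B,a_1,\dots,a_{3m}$ with $B/4<a_i<B/2$ and $\sum a_i=mB$. It is \emph{solvable} if the numbers $a_i$ can be split into $m$ groups with sum $B$ each. Deciding this is NP-complete even if the numbers are written in unary~\cite{GJ}. Hartung and Nichterlein~\cite{HN} used the same problem to show that realising prescribed in- and outdegrees by an acyclic digraph is hard; our reduction is a different one.

Given an instance, we put
\[
\lambda=100m^3\,,\qquad N=\lambda mB+1\,,\qquad k=\tfrac12(N+1)\,,\qquad n=N+4m\,.
\]
Let $\seq d$ be the sequence that prescribes
\begin{enumerate}[label=(\roman*)]
\item $m$ \emph{bins} of outdegree $N-\lambda B$ and \emph{weight} $B$,
\item for each $i\in[1,3m]$ an \emph{item} of outdegree $N-\lambda a_i+1$ and \emph{weight} $a_i$,
\item and $N$ \emph{core vertices}, one of outdegree $N-1$ and the others of outdegree $N+1$.
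\end{enumerate}
We write $C$ for the set of core vertices, $O$ for the set of bins and items, and $w(z)$ for the weight of $z\in O$. The sequence can be computed in polynomial time, and
\begin{equation}\label{eq:sum}
d_1+\dots+d_n=N(N-1)+4mN+3m\,.
\end{equation}
We shall show that $\seq d\lra k$ fails if and only if the instance is solvable.

Suppose first that it is solvable, and assign the items to the bins accordingly. Take a complete digraph on $C$. Partition all but one of its vertices into sets $J(z)$ of size $\lambda B$, one for each bin $z$. Partition each of these further into sets $J(z')$ of size $\lambda w(z')$, one for each item $z'$ assigned to $z$. Let every $z\in O$ be dominated by the vertices of $J(z)$ and dominate $C\sm J(z)$, and let every item dominate its bin. This digraph has outdegree sequence $\seq d$. Each of its cycles has at least two vertices in $C$, so there are no $k$ disjoint ones.

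For the converse let $D$ be a digraph with outdegree sequence $\seq d$ and without $k$ disjoint cycles.

\begin{clm}\label{clm:core}
Every cycle of $D$ has at least two vertices in $C$.
\end{clm}

\begin{proof}
Let $G$ be the graph on $V(D)$ whose edges are the $2$-cycles of $D$, and let $\mu$ be the total number of loops and $2$-cycles. Since $D$ has at most $\binom n2+\mu$ arcs,~\eqref{eq:sum} gives
\begin{equation}\label{eq:mu}
\mu\ge\binom N2+3m-\binom{4m}2>\binom N2-8m^2\,.
\end{equation}
Delete the vertices carrying loops and apply the Tutte--Berge formula~\cite{Be} to the rest of~$G$. We obtain a set $S$ of some size $s$, containing all vertices with loops, such that the orders $c_i$ of the components of $G-S$ satisfy $s+\sum\lfloor c_i/2\rfloor\le k-1=(N-1)/2$. The largest order $c$ is at most $N-2s$, and $\binom{c_i}2\le c\lfloor c_i/2\rfloor$. Therefore
\[
\mu\le sn-\binom s2+\frac{c(N-1-2s)}2\le\binom N2-s\Bigl(N-4m-\frac{3(s+1)}2\Bigr)\,.
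\]
The last bracket is at least $(N-3)/4-4m\ge 8m^2$. So~\eqref{eq:mu} forces $s=0$, and then the first inequality forces $c=N$.

Thus there are no loops, and all edges of $G$ lie in one component with $N$ vertices, which misses fewer than $8m^2$ edges. Its vertices have outdegree at least $N-8m^2>N-\lambda+1$, so its vertex set is $C$. By Dirac's theorem, $G[C]-x$ is Hamiltonian for every $x\in C$, and hence it has a matching with $k-1$ edges. A cycle with at most one vertex in $C$ would therefore give $k$ disjoint cycles.
\end{proof}

By the claim there are at most $N(N-1)$ arcs within $C$, at most $4mN$ arcs between $C$ and $O$, and fewer than $8m^2$ arcs within $O$. Comparing this with~\eqref{eq:sum} we see that
\begin{equation}\label{eq:O}
\text{$D[O]$ has at least $3m$ arcs,}
\end{equation}
and that the first two bounds are missed by less than $8m^2$ in total. Let $C_0$ be the set of core vertices that dominate all other core vertices and are joined by an arc to each vertex of $O$. Then $|C\sm C_0|<8m^2$.

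For $z\in O$ let $J(z)$ be the set of its inneighbours in $C_0$. These are exactly the vertices of $C_0$ that $z$ does not dominate. The number of core vertices not dominated by $z$ is between $\lambda w(z)-1$ and $\lambda w(z)+4m$, so
\begin{equation}\label{eq:J}
\bigl||J(z)|-\lambda w(z)\bigr|\le 8m^2\,.
\end{equation}
In particular, $J(z)$ is nonempty.

\begin{clm}
The digraph $D[O]$ is a disjoint union of at most $m$ stars, possibly without leaves, whose arcs point to their centres. In each star the total weight of the leaves is at most the weight of the centre.
\end{clm}

\begin{proof}
A vertex of $C_0$ has outdegree at most $N+1$, so it lies in at most two of the sets $J(z)$. If $z\to z'$ is an arc of $D[O]$, then $J(z)\subseteq J(z')$. Indeed, a vertex $x\in J(z)\sm J(z')$ would give a cycle $x\to z\to z'\to x$, contrary to Claim~\ref{clm:core}.

It follows that in $D[O]$ no vertex has two outneighbours, and no vertex has both an inneighbour and an outneighbour. So $D[O]$ is a disjoint union of stars directed towards their centres. Since $|O|=4m$, there are at most $m$ of them by~\eqref{eq:O}.

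If $z_1,\dots,z_q$ are the leaves of a star with centre $z$, then $J(z_1),\dots,J(z_q)$ are disjoint subsets of $J(z)$. By~\eqref{eq:J} this implies
\[
\lambda\bigl(w(z_1)+\dots+w(z_q)-w(z)\bigr)\le 4m\cdot 8m^2<\lambda\,.
\]
As the weights are integers, the claim follows.
\end{proof}

The total weight of $O$ is $2mB$, so the centres have total weight at least $mB$. There are at most $m$ centres, and items weigh less than $B$. Hence the centres are precisely the bins, and the leaves of each star are items of total weight exactly $B$. The instance is therefore solvable, which completes the proof of Theorem~\ref{thm:hard}.\qed

\end{document}
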